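\documentclass[11pt]{article}

\title{A Short Proof of the Symmetry Theorem\\ for Convex Four-Body Central Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Albouy, Fu and Sun proved that, of two opposite particles in a convex four-body central configuration, the lighter one lies nearer to the diagonal that separates them, and that this diagonal is an axis of symmetry exactly when the two masses agree. We derive their theorem, for every negative exponent, from the Cauchy--Schwarz inequality and the fact that a convex function lies below its chords. The argument needs no homogeneity of the force. It also gives their results in higher dimensions, and the symmetry of convex bipyramids with equal masses at the two apexes.
\end{abstract}

{\bf 1. Introduction.} Consider $n$ particles with positive masses $m_1,\dots,m_n$ at distinct points $q_1,\dots,q_n$ of a Euclidean space. Write $r_{ik}=\|q_i-q_k\|$, let $M$ be the total mass and $q_G$ the centre of mass, and fix an exponent $a<0$. The configuration is {\sl central} when, for some real $\lambda$,
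$$\sum_{k\neq i}m_k r_{ik}^{2a}(q_i-q_k)=\lambda(q_i-q_G),\qquad i=1,\dots,n.\eqno(1)$$
Gravitation corresponds to $a=-3/2$ and point vortices to $a=-1$. We denote by $|\Delta_{ijk}|$ the area of the triangle $[q_i,q_j,q_k]$. This note gives a new proof of the following result of Albouy, Fu and Sun \cite{AFS}.

{\bf Theorem 1.} Suppose that a planar central configuration of four particles is a convex quadrilateral whose diagonals are $[q_1,q_2]$ and $[q_3,q_4]$. Then $m_1=m_2$ holds exactly when the line $q_3q_4$ is an axis of symmetry, and $m_1<m_2$ holds exactly when $|\Delta_{134}|<|\Delta_{234}|$. The same is true after exchanging the pairs $(1,2)$ and $(3,4)$.

{\sl Remark 1.} All we use about $r\mapsto r^{2a}$ is that it is strictly decreasing and convex on $]0,\infty[$. Every statement below remains true for any other function with these two properties, for instance a sum of negative powers with positive coefficients.

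The symmetry was first established for four equal masses by Albouy \cite{Albouy1}, who already made use of convexity, in the squared distances. Long and Sun \cite{LS}, then Perez-Chavela and Santoprete \cite{PeS}, treated equal opposite masses under additional assumptions. The general proof in \cite{AFS} expresses the distances in Dziobek's coordinates and arrives at an inequality in three variables which also depends on the exponent. That inequality is proved by two successive minimisations, several changes of variables, and a count of the roots of a trinomial with real exponents.

Recently Tomar \cite{Tomar} proved the uniqueness of the convex central configuration with given masses and ordering in the Newtonian case, and recovered the symmetry as a corollary. This route requires an estimate of the Hessian and a covering argument, in which \cite{AFS} is invoked at equal masses. Luo \cite{Luo} proved that a strictly convex equilibrium of four identical Lennard-Jones particles is a rhombus. Like ours, that argument measures lengths from the crossing point of the diagonals.

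Section 2 contains only classical facts, which we reprove. From \cite{AFS} we keep the idea of looking at just one of the particles 3 and 4, suitably chosen. The new step is Lemma 2, which takes the place of the inequality in three variables. By applying convexity to the distances themselves, rather than to their squares, we eliminate the exponent and are left with an elementary inequality in a triangle. The proof of Theorem 1 ends in Section 4 and does not depend on Section 5.

\medskip
{\bf 2. The classical relations.} Put
$$f(r)=r^{2a}-\lambda/M,\qquad f_{ik}=f(r_{ik}).$$
The function $f$ is strictly decreasing and convex. Since $M(q_i-q_G)=\sum_k m_k(q_i-q_k)$, Equation $(1)$ reads
$$\sum_{k\neq i}m_kf_{ik}(q_k-q_i)=0.\eqno(2)$$

Take a configuration as in Theorem 1. It has no flat angle. Indeed, if three particles were on a line, the components of their equations $(2)$ normal to this line would show that $f$ vanishes at their distances to the fourth particle, and three collinear points would lie on a circle.

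Let $p$ be the crossing point of the diagonals, and set
$$x=\|q_1-p\|,\qquad y=\|q_2-p\|,\qquad d=x+y=r_{12}.$$
The points $q_1$ and $q_2$ are on opposite sides of the line $q_3q_4$, at distances proportional to $x$ and $y$. Hence $|\Delta_{134}|/|\Delta_{234}|=x/y$, and the components normal to this line of the equations $(2)$ for particles 3 and 4 are
$$m_1xf_{1k}=m_2yf_{2k},\qquad k=3,4.\eqno(3)$$

The next lemma goes back to Dziobek \cite{Dziobek} and to MacMillan and Bartky \cite{MB}; see also \cite[Section 2.2]{CCR}.

{\bf Lemma 1.} We have $f_{ik}>0$ on the four sides and $f_{ik}<0$ on the two diagonals.

{\sl Proof.} The vector $q_2-q_1$ is a combination with positive coefficients of the independent vectors $q_3-q_1$ and $q_4-q_1$. By $(2)$, $f_{13}$ and $f_{14}$ are thus positive multiples of $-f_{12}$. Repeating this at the other vertices, we find that
$$f_{13},\quad f_{14},\quad f_{23},\quad f_{24},\quad -f_{12},\quad -f_{34}$$
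are all positive, all zero or all negative. Some angle of the quadrilateral is at least $\pi/2$, so some diagonal is longer than some side. As $f$ is strictly decreasing, only the first case is possible. QED

\medskip
{\bf 3. The main lemma.} This lemma concerns a single triangle and involves no masses.

{\bf Lemma 2.} Let a point $p$ divide a segment $[q_1,q_2]$ of length $d$ into parts $x=\|q_1-p\|$ and $y=\|q_2-p\|$, with $0<x\leq y$. Let $q$ be a point at distances $u>0$ from $q_1$ and $v>0$ from $q_2$, such that
$$\langle q-p,\,q_2-q_1\rangle\leq 0.\eqno(4)$$
If $f(d)<0<f(v)$, then $yf(v)\leq xf(u)$, and the inequality is strict if $x<y$.

{\sl Proof.} Set $\delta=y^2-x^2=(y-x)d\geq0$. Expanding the squares about $p$ gives
$$v^2-u^2=\delta-2\langle q-p,\,q_2-q_1\rangle,\eqno(5)$$
so that $v^2\geq u^2+\delta$. By the Cauchy--Schwarz inequality,
$$yv\geq\sqrt{x^2+\delta}\,\sqrt{u^2+\delta}\geq xu+\delta,\qquad\hbox{whence}\qquad y(d-v)\leq x(d-u).$$
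As $f$ is decreasing, we have $u\leq v<d$ and $f(u)>0$. Convexity now yields
$$f(v)\leq\frac{d-v}{d-u}\,f(u)+\frac{v-u}{d-u}\,f(d)\leq\frac{x}{y}\,f(u).$$
If $x<y$, then $u<v$ and the term containing $f(d)$ is negative. QED

\medskip
{\bf 4. Proof of Theorem 1.} Since $p$ lies between $q_3$ and $q_4$, one of these two points, say $q_k$, satisfies $(4)$. Lemma 1 gives $f_{12}<0<f_{2k}$, and $(3)$ gives $m_2/m_1=xf_{1k}/(yf_{2k})$. Lemma 2 with $q=q_k$ therefore shows that
$$x\leq y\Longrightarrow m_1\leq m_2,\qquad x<y\Longrightarrow m_1<m_2.$$
The same holds with the labels 1 and 2 exchanged. Consequently
$${\rm sign}(m_2-m_1)={\rm sign}(y-x),\eqno(6)$$
which proves the assertion on the areas.

If $m_1=m_2$, then $x=y$ by $(6)$, and $(3)$ gives $r_{13}=r_{23}$ and $r_{14}=r_{24}$. The line $q_3q_4$ is then the perpendicular bisector of $[q_1,q_2]$. Conversely, if this line is an axis of symmetry, then $x=y$, and $m_1=m_2$ by $(6)$. Renumbering the particles gives the assertions on $m_3$ and $m_4$. QED

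\medskip
{\bf 5. Higher dimensions.} Lemma 2 holds in any dimension. Call a configuration a {\sl convex bipyramid} if $q_3,\dots,q_n$ affinely span a hyperplane $H$ which strictly separates $q_1$ from $q_2$, and if the point $p$ where $[q_1,q_2]$ meets $H$ belongs to the convex hull of $q_3,\dots,q_n$. We allow $p$ to be on the boundary of this hull.

{\bf Theorem 2.} Suppose that a central configuration is a convex bipyramid.

(i) If $q_3,\dots,q_n$ are affinely independent, then $m_1=m_2$ exactly when $H$ is a hyperplane of symmetry, and $m_1<m_2$ exactly when $q_1$ is nearer to $H$ than $q_2$.

(ii) Whatever the number of particles in $H$, if $m_1=m_2$ then $H$ is a hyperplane of symmetry.

Part (i) is the five-body theorem of \cite{AFS} together with the extension to $n$ bodies in dimension $n-2$ indicated there. Part (ii) reaches configurations of lower dimension, where Dziobek's equations are not available.

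{\sl Proof.} Define $x$, $y$, $d$ as before. The distances from $q_1$ and $q_2$ to $H$ are proportional to $x$ and $y$, and the components of $(2)$ normal to $H$ give $(3)$ for every $k\geq3$.

(i) We only need a substitute for Lemma 1. It is provided by Dziobek's equations, whose known derivation \cite{Moeckel,AFS} we recall. Write $p=\sum_{k\geq3}\Delta_kq_k$ with $\Delta_k\geq0$ and $\sum_{k\geq3}\Delta_k=1$, and put $\Delta_1=-y/d$, $\Delta_2=-x/d$. Then
$$\sum_i\Delta_i=0,\qquad\sum_i\Delta_iq_i=0.\eqno(7)$$
In dimension $n-2$ this affine relation is unique up to a factor. So $(2)$ gives numbers $\theta_i$ with $m_im_jf_{ij}=\theta_i\Delta_j$ for $j\neq i$. In particular $\theta_i\Delta_1=\theta_1\Delta_i$, and with $\mu=\theta_1/\Delta_1$ we get
$$m_im_jf_{ij}=\mu\Delta_i\Delta_j.$$
If $\Delta_k>0$, then $f_{12}f_{1k}\leq0$, so $f$ vanishes at some $r_0>0$. By $(7)$,
$$\sum_{i<j}\Delta_i\Delta_j(r_{ij}^2-r_0^2)=\frac{r_0^2}{2}\sum_i\Delta_i^2>0.$$
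Some term on the left is positive, and for this term $\Delta_i\Delta_jf_{ij}<0$. Thus $\mu<0$. It follows that $f_{12}<0$, and that $f_{1k}>0$ and $f_{2k}>0$ whenever $\Delta_k>0$. Since $\sum_{k\geq3}\Delta_k(q_k-p)=0$, one of the points $q_k$ with $\Delta_k>0$ satisfies $(4)$. The argument of Section 4 now applies, with $H$ in place of the line $q_3q_4$.

(ii) Assume that $m_1=m_2$ and $x<y$, and set $\delta=y^2-x^2$. We begin with a comparison of signs like the one in \cite[Lemma 1]{AFS}. By $(3)$, $xf_{1k}=yf_{2k}$. For each $k\geq3$, the numbers $f_{1k}$, $f_{2k}$, $f_{1k}-f_{2k}$ and $r_{2k}^2-r_{1k}^2$ therefore have the same sign or all vanish. Decomposing Equation $(2)$ for particle 1 along $H$ and along the line $q_1q_2$, we get
$$\sum_{k\geq3}m_kf_{1k}(q_k-p)=0,\qquad x\sum_{k\geq3}m_kf_{1k}=-m_2\,d\,f_{12}.$$
Together with the identity $(5)$, which holds for any point $q$, this gives
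$$\sum_{k\geq3}m_kf_{1k}(r_{2k}^2-r_{1k}^2)=-\frac{m_2\,d\,\delta}{x}\,f_{12},$$
and no term on the left is negative. As $p$ is in the convex hull of $q_3,\dots,q_n$, one of these points, say $q_l$, satisfies $(4)$. Then $r_{2l}^2-r_{1l}^2\geq\delta>0$, so the term of index $l$ is positive and $f_{12}<0<f_{2l}$. Lemma 2 gives $yf_{2l}<xf_{1l}$, a contradiction.

Exchanging the labels 1 and 2 rules out $y<x$. Hence $x=y$, and $(3)$ gives $r_{1k}=r_{2k}$ for all $k\geq3$. So $H$ is the perpendicular bisector of $[q_1,q_2]$. QED

\begin{thebibliography}{99}

\bibitem{Albouy1} A. Albouy, Sym\'etrie des configurations centrales de quatre corps, {\sl C. R. Acad. Sci. Paris, S\'er. I} 320 (1995), 217--220.

\bibitem{AFS} A. Albouy, Y. Fu, S. Sun, Symmetry of planar four-body convex central configurations, {\sl Proc. R. Soc. A} 464 (2008), 1355--1365; arXiv:0706.1194.

\bibitem{CCR} M. Corbera, J. M. Cors, G. E. Roberts, Classifying four-body convex central configurations, arXiv:1903.01684 (2019).

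\bibitem{Dziobek} O. Dziobek, \"Uber einen merkw\"urdigen Fall des Vielk\"orperproblems, {\sl Astron. Nachr.} 152 (1900), 33--46.

\bibitem{LS} Y. Long, S. Sun, Four-body central configurations with some equal masses, {\sl Arch. Ration. Mech. Anal.} 162 (2002), 25--44.

\bibitem{Luo} S. Luo, How to arrange four points in the plane, arXiv:2611.16990 (2026).

\bibitem{MB} W. D. MacMillan, W. Bartky, Permanent configurations in the problem of four bodies, {\sl Trans. Amer. Math. Soc.} 34 (1932), 838--875.

\bibitem{Moeckel} R. Moeckel, Generic finiteness for Dziobek configurations, {\sl Trans. Amer. Math. Soc.} 353 (2001), 4673--4686.

\bibitem{PeS} E. Perez-Chavela, M. Santoprete, Convex four-body central configurations with some equal masses, {\sl Arch. Ration. Mech. Anal.} 185 (2007), 481--494.

\bibitem{Tomar} T. S. Tomar, Uniqueness of four-body convex central configurations for all masses, arXiv:2609.35632 (2026).

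\end{thebibliography}

\end{document}
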